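\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[2][]{\left\lVert #2\right\rVert_{#1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}

\title{An Explicit Formula for Real Interpolation\\ between $L^\infty$ and Sobolev Spaces}
\author{Claude}
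\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curc\u a has asked for an explicit description of real interpolation spaces such as $(L^\infty,H^{d/2})_{\theta,q}$, which arise in the Bourgain--Brezis theory of the divergence equation and differ from the expected Besov spaces. We give one, on $\R^d$ and on $\T^d$. Let $X=F^s_{p,r}$ with $s>0$, $1\leq p<\infty$ and $1\leq r\leq\infty$, or let $X$ be $W^{k,1}$ or $BV^k$ with $k\geq2$, in which case $(s,p)=(k,1)$. Then
$$
 \norm[(L^\infty,X)_{\theta,q}]{f}\simeq
 \norm[\ell^q(\Z)]{2^n\bigl(N_{2^n}(f)+J_{2^n}(f)\bigr)^{\theta/p}}.
$$
Here $N_\lambda$ is a weighted count of the dyadic cubes on which a Littlewood--Paley block exceeds $\lambda$, and $J_\lambda$ measures the $\lambda$-jumps of the Littlewood--Paley partial sums by a dyadic capacity. Both are computed from $f$ by a stopping time and a series--parallel recursion. For $X=F^s_{p,r}$ we also determine the $K$-functional. The main step is a feedback construction across scales, which builds a nearly optimal uniform approximant at every order of smoothness.
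\end{abstract}

\section{Introduction}

\subsection{From Lorentz spaces to the pathological range}

Let $\Omega$ be $\R^d$ or $\T^d=\R^d/\Z^d$, with $d\geq1$, and let $X$ be a Banach space of functions on $\Omega$. The real method for the couple $(L^\infty,X)$ measures how expensive it is to approximate a function uniformly by elements of $X$. Put
$$
 E_X(\lambda,f)=\inf\{\norm[X]{h}:\norm[\infty]{f-h}\leq\lambda\},
 \qquad
 K(t,f;L^\infty,X)=\inf_{\lambda>0}\bigl(\lambda+tE_X(\lambda,f)\bigr),
$$
with $\inf\emptyset=\infty$. For $0<\theta<1$ and $1\leq q\leq\infty$, the norm of $(L^\infty,X)_{\theta,q}$ is the $L^q(\mathrm dt/t)$ norm of $t^{-\theta}K(t,f;L^\infty,X)$. When $X=L^p$, one cuts $f$ at height $\lambda$ and arrives at the Lorentz norm
\begin{equation}
 \norm[(L^\infty,L^p)_{\theta,q}]{f}\simeq
 \norm[\ell^q(\Z)]{2^n\,|\{|f|>2^n\}|^{\theta/p}}.
 \label{eq:lorentz}
\end{equation}

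When $X=W^{s,p}$ and $q=p/\theta$, the natural candidate is the Besov space $B^{\theta s}_{q,q}$. Curc\u a \cite{Curca2024} proved that for $X=W^{k,1}(\R^d)$ and $d\geq2$ this candidate is correct exactly when $k>d$, and he obtained a corresponding dichotomy for $p>1$. In the remaining range $sp\leq d$, which he calls pathological, the known results are largely negative. For example, $(L^\infty,H^{d/2})_{\theta,q}$ contains none of the Triebel--Lizorkin spaces $F^{\theta d/2}_{2/\theta,r}$; see \cite[Theorem~1.4]{Curca2024} and \cite[Section~1]{Curca2026}.

These spaces do occur in applications. Bourgain and Brezis \cite{BB03} discovered that $\operatorname{div}(L^\infty\cap Y)=\operatorname{div}Y$ for $Y=W^{1,d}(\T^d)$ and $d\geq2$. Curc\u a \cite{Curca2026} showed that the same identity holds for $Y=(L^\infty,H^{d/2}(\T^d))_{\theta,q}$ when $q<\infty$.

\subsection{Curc\u a's question and the main result}

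In \cite[Sections~1 and~3.1]{Curca2026}, Curc\u a observes that no description of this last space is available apart from its definition. He poses the problem of the ``explicit computation'' of $(L^\infty,H^{d/2})_{\theta,q}$ and of the spaces like it. Our answer has the form \eqref{eq:lorentz}, with a different distribution function, which we now define.

Fix $s>0$ and $1\leq p<\infty$. Let $\varphi$ be a real even Schwartz function with $\widehat\varphi(\xi)=1$ for $|\xi|\leq1$ and $\widehat\varphi(\xi)=0$ for $|\xi|\geq3/2$. With $\varphi_j=2^{jd}\varphi(2^j\cdot)$, set
$$
 P_{-1}f=0,\qquad P_jf=\varphi_j*f,\qquad \Delta_jf=P_jf-P_{j-1}f\qquad(j\geq0).
$$
Let $\D_j$ be the set of half-open dyadic cubes of side $2^{-j}$ in $\Omega$, and let $\D=\bigcup_{j\geq0}\D_j$. A cube $Q$ has side $\ell(Q)$ and generation $j(Q)$. We make $\D$ into a tree by adding a root of generation $-1$ above all unit cubes, and we write $R\prec Q$ when $R$ is a strict descendant of $Q$. For $Q\in\D$ put
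$$
 w_Q=\ell(Q)^{d-sp},\qquad c_Q(f)=\sup_Q|\Delta_{j(Q)}f|.
$$

Let $Q$ be a cube or the root, and let $\A$ be a family of disjoint cubes below $Q$. Its \emph{dyadic capacity} is
$$
 \capa_Q(\A)=\inf\Bigl\{\sum_{S\in\D}\beta_S^p\,w_S:\ \beta\geq0,\ \sum_{R\preceq S\prec Q}\beta_S\geq1\text{ for all }R\in\A\Bigr\}.
$$
For finite $\A$ this number is given by the series--parallel rule. Put $\kappa(S)=w_S$ if $S\in\A$, and $\kappa(S)=0$ if $S$ contains no member of $\A$. For the other cubes $S\prec Q$, put
\begin{equation}
 \kappa(S)=w_S\star\sum_{S'\text{ child of }S}\kappa(S'),
 \qquad
 a\star b=\min_{0\leq t\leq1}\bigl(t^pa+(1-t)^pb\bigr).
 \label{eq:recursion}
\end{equation}
Then $\capa_Q(\A)$ is the sum of $\kappa$ over the children of $Q$. Note that $a\star b=ab/(a+b)$ if $p=2$, and $a\star b=\min(a,b)$ if $p=1$. For infinite $\A$ one takes the supremum over finite subfamilies.

Given a tempered distribution $f$ and $\lambda>0$, let $\A_\lambda(Q)$ consist of the maximal cubes $R\prec Q$ such that
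\begin{equation}
 \sup_R\,|P_{j(R)}f-P_{j(Q)}f|>\lambda.
 \label{eq:stopping}
\end{equation}
The \emph{stopping family} $\mathcal S_\lambda$ is the smallest set that contains the root and contains $\A_\lambda(Q)$ whenever it contains $Q$. Finally, define
$$
 N_\lambda(f)=\sum_{Q:\,c_Q(f)>\lambda}w_Q,
 \qquad
 J_\lambda(f)=\sum_{Q\in\mathcal S_\lambda}\capa_Q\bigl(\A_\lambda(Q)\bigr).
$$

All function spaces below are inhomogeneous. Recall that $F^s_{p,2}$ is the Bessel potential space $H^{s,p}$ when $p>1$, and that $F^s_{p,p}=B^s_{p,p}$ is the Slobodeckij space $W^{s,p}$ when $s\notin\Z$. We write $BV^k$ for the functions in $W^{k-1,1}$ whose derivatives of order $k$ are finite measures.

\begin{theorem}[Description of the interpolation spaces]\label{thm:main}
Let $X$ be one of the following spaces on $\Omega$:
\begin{enumerate}
\item[\rm(i)] $F^s_{p,r}$, where $s>0$, $1\leq p<\infty$ and $1\leq r\leq\infty$;
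\item[\rm(ii)] $W^{k,1}$ or $BV^k$, where $k\geq2$ is an integer and $(s,p)=(k,1)$.
\end{enumerate}
Let $0<\theta<1$ and $1\leq q\leq\infty$. For every tempered distribution $f$,
\begin{equation}
 \norm[(L^\infty,X)_{\theta,q}]{f}\simeq
 \norm[\ell^q(\Z)]{2^n\bigl(N_{2^n}(f)+J_{2^n}(f)\bigr)^{\theta/p}}.
 \label{eq:main}
\end{equation}
In particular, $f\in(L^\infty,X)_{\theta,q}$ if and only if the right-hand side is finite.
\end{theorem}

For $X=H^{d/2}$ we have $p=2$ and $w_Q=1$. Then $N_\lambda$ is a number of cubes, and $J_\lambda$ is a sum of effective conductances of trees of unit resistors. If $f$ is a trigonometric polynomial with $P_nf=f$, no cube of generation greater than $n$ stops, so $J_\lambda(f)$ is found by one pass down a finite tree and one pass back up.

In case (i) we obtain the $K$-functional as well. For a sequence $a=(a_Q)_{Q\in\D}$, put
$$
 \norm[f^s_{p,r}]{a}=\Bigl\lVert\Bigl(\sum_{Q\in\D}\bigl(\ell(Q)^{-s}|a_Q|\one_Q\bigr)^r\Bigr)^{1/r}\Bigr\rVert_{L^p(\Omega)},
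$$
with a supremum when $r=\infty$. Let $c^\lambda_Q(f)$ equal $c_Q(f)$ if $c_Q(f)>\lambda$, and zero otherwise.

\begin{theorem}[The $K$-functional]\label{thm:K}
Let $X=F^s_{p,r}$ be as in {\rm(i)}, and set
$$
 \Phi_\lambda(f)=\lVert c^\lambda(f)\rVert_{f^s_{p,r}}+\lambda J_\lambda(f)^{1/p}.
$$
There is a constant $C$, independent of $f$ and $\lambda$, such that
\begin{equation}
 C^{-1}E_X(C\lambda,f)\leq\Phi_\lambda(f)\leq CE_X(\lambda/C,f).
 \label{eq:E-formula}
\end{equation}
Consequently $K(t,f;L^\infty,X)\simeq\inf_{\lambda>0}\bigl(\lambda+t\Phi_\lambda(f)\bigr)$, uniformly in $t>0$.
\end{theorem}

\begin{corollary}[Coincidences and the diagonal case]\label{cor:main}
The space $(L^\infty,F^s_{p,r})_{\theta,q}$ does not depend on $r$, and for $k\geq2$,
$$
 (L^\infty,B^k_{1,1})_{\theta,q}=(L^\infty,W^{k,1})_{\theta,q}=(L^\infty,BV^k)_{\theta,q}.
$$
If $q=p/\theta$, then for every $X$ in Theorem~\ref{thm:main},
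\begin{equation}
 \norm[(L^\infty,X)_{\theta,q}]{f}^q\simeq\norm[B^{\theta s}_{q,q}]{f}^q+\sum_{n\in\Z}2^{nq}J_{2^n}(f).
 \label{eq:diagonal}
\end{equation}
\end{corollary}

Thus the jump term is exactly what separates the interpolation space from the Besov candidate. The only Sobolev space with $s>0$ and $1\leq p<\infty$ not covered by Theorem~\ref{thm:main} is $W^{1,1}$. For it, classical truncation already gives a formula, which we record in Section~\ref{sec:first-order}. We do not treat couples in which $L^\infty$ is replaced by $W^{m,\infty}$ with $m\geq1$.

\subsection{Position relative to nearby results}

DeVore and Scherer \cite{DS79} computed the $K$-functional for Sobolev spaces of equal order. Kruglyak \cite{Kruglyak1996} treated couples $(L^q,W^k_p)$ in a range of exponents by smooth Calder\'on--Zygmund decompositions; see also \cite{KK13}. Cohen, Dahmen, Daubechies and DeVore \cite{CDDD03} identified interpolation spaces between $BV$ and Besov spaces, outside an exceptional range, by thresholding wavelet coefficients. Proposition~\ref{prop:example} shows that no criterion based only on the moduli of the Littlewood--Paley blocks can describe $(L^\infty,H^{d/2})_{\theta,q}$. Netrusov's short note \cite{Netrusov1992} also concerns interpolation between smooth and bounded functions. We have not been able to consult its text and do not rely on it; the problem is recorded as open in \cite{Curca2026}.

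Several of our ingredients have clear precedents. Jump counting is tied to real interpolation in \cite{PX88,MSZ20}. Tree capacities are the standard discrete models of Bessel capacities \cite{ARSW14}, and it is known that the capacity of a set in $F^s_{p,r}$ is essentially independent of $r$ \cite[Chapter~4]{AH96}. Zhang \cite{Zhang2026} bounds an $H^{1/2}+W^{1,1}$ norm from below by showing that any decomposition must track a path of partial sums across scales, and our lower bound uses a reduction of the same kind. For $BV^k$ we use the technique of \cite{CDDD03}: discard overloaded cubes, pass to level sets, and apply the relative isoperimetric inequality. Bounded functions are built by nonlinear corrections, one scale at a time, in \cite{Uchiyama1982,BB03}.

\paragraph{What is new in the proof.}
Proposition~\ref{prop:tracking} shows that a one-dimensional condition on each sequence $(P_jf(x))_j$ is sufficient for uniform approximation from $F^s_{p,r}$, with no loss in the norm beyond a constant. It replaces truncation, which is not bounded on spaces of high order. Proposition~\ref{prop:modulus} is the matching necessary condition, including the endpoint space $BV^k$.

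The argument is outlined in Section~\ref{sec:mechanism}. Sections~\ref{sec:dyadic}--\ref{sec:completion} contain the proofs of the results above, and Section~\ref{sec:examples} treats examples and the first-order endpoint.

\section{The mechanism behind the formula}
\label{sec:mechanism}

This section is informal, and the proofs do not depend on it.

\subsection{Accumulation of small blocks}

If $f-h$ is uniformly much smaller than $\lambda$, then $h$ must reproduce every block of $f$ that exceeds $\lambda$. This accounts for $N_\lambda$. Small blocks, however, can add up. Let $sp=d$, and suppose that $f$ consists of $L$ concentric bumps of height $1/L$, one at each dyadic scale. At the level $\lambda=1/2$ there is no large block, yet the partial sums at the center climb from $0$ to $1$. The partial sums of $h$ must follow. The cheapest way is to climb by about $1/L$ at each scale, at total cost $L\cdot L^{-p}$. This is the capacity of a single chain of $L$ cubes.

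\subsection{Turning a climb into a capacity}

When the climb occurs above many points, the corresponding chains share cubes. The cheapest increments that serve all of them at once define $\capa_Q$. Successive climbs use disjoint sets of cubes, so their costs add, and the sum is $J_\lambda$.

Some form of capacity has to appear in any answer. Let $X=H^{s,p}(\R^d)$ with $p>1$ and $sp\leq d$. If $f\geq1$ on an open set $U$, then $2E_X(1/2,f)$ is at least the $1/p$ power of the Bessel capacity of $U$. Conversely, nearly extremal potentials can be taken bounded \cite[Section~3.3]{AH96}. Hence the least value of $\norm[(L^\infty,X)_{\theta,q}]{f}^{p/\theta}$ over such $f$ is comparable to that capacity.

\subsection{Steering a smooth function}

It is tempting to solve the problem on the tree and then replace each indicator of a cube by a smooth bump. But neighboring bumps overlap, and the resulting errors can accumulate over the scales. We therefore take from the tree only the \emph{sizes} of the increments. Their \emph{signs} are chosen as the construction proceeds, each bump being directed against the current error. The sizes alone control the norm of $h$. The error is Lipschitz at the current scale, so where it is large all nearby bumps act in the same direction and prevent further growth.

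\section{Dyadic reformulation}
\label{sec:dyadic}

\subsection{Normalizations and standard facts}

Let $x_Q$ be the center of $Q$, let $2Q$ be its concentric double, and let $Q_j(x)$ be the cube of $\D_j$ containing $x$. On $\T^d$, distances are geodesic, and functions are identified with periodic functions when they are convolved. Constants may depend on $d,s,p,r,\theta,q$ and $\varphi$, but never on $f$, $h$ or $\lambda$.

The norm of $F^s_{p,r}$ is the $L^p(\ell^r)$ norm of $(2^{js}\Delta_jh)_{j\geq0}$. We use three standard facts, valid for $s>0$, $1\leq p<\infty$ and $1\leq r\leq\infty$. See \cite[Sections~2, 4 and~12]{FJ90} and \cite[Chapter~1]{Triebel2006}. Their periodic versions follow by localization; see also \cite[Chapter~3]{ST87}.

\begin{enumerate}
\item[(F1)] One has $\norm[F^s_{p,r}]{h}\simeq\norm[f^s_{p,r}]{c(h)}$.
\item[(F2)] If $a\geq0$ and $a^*_Q=\sum_{R\in\D_{j(Q)}}a_R\bigl(1+|x_Q-x_R|/\ell(Q)\bigr)^{-d-1}$, then $\norm[f^s_{p,r}]{a^*}\lesssim\norm[f^s_{p,r}]{a}$.
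\item[(F3)] Let $a\in f^s_{p,r}$. Suppose that $u_Q$ is smooth, is supported in $2Q$, and satisfies $|\partial^\alpha u_Q|\leq a_Q\ell(Q)^{-|\alpha|}$ for $|\alpha|\leq\lfloor s\rfloor+1$. Then $\sum_j\sum_{Q\in\D_j}u_Q$ converges in $L^p$, and its $F^s_{p,r}$ norm is at most $C\norm[f^s_{p,r}]{a}$.
\end{enumerate}
No moment conditions are needed in (F3), because $s>0$ and $p,r\geq1$. We also use the relation between $E$- and $K$-functionals \cite[Theorem~7.1.7]{BL76}:
\begin{equation}
 \norm[(L^\infty,X)_{\theta,q}]{f}\simeq\norm[\ell^q(\Z)]{2^{n(1-\theta)}E_X(2^n,f)^\theta}.
 \label{eq:EK}
\end{equation}

The norm of $f^s_{p,r}$ is nonincreasing in $r$. For $a\geq0$ and $\mathcal F\subset\D$,
\begin{equation}
 \norm[f^s_{p,p}]{a}^p=\sum_Qa_Q^p\,w_Q,
 \qquad
 \norm[f^s_{p,1}]{\one_{\mathcal F}}^p\lesssim\sum_{Q\in\mathcal F}w_Q.
 \label{eq:sequence}
\end{equation}
The second estimate holds because, at each point, a sum of distinct terms $2^{js}$ is comparable to its largest term.

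\subsection{Chains and their modulus}

A \emph{chain} is a set $\gamma=\{S\in\D:R\preceq S\prec Q\}$, where $R\prec Q$ and $Q$ may be the root. Let $T(\gamma)$ be its largest cube, and write $a(\gamma)=\sum_{S\in\gamma}a_S$. The modulus of a family $\Gamma$ of chains is
$$
 \Mod\Gamma=\inf\Bigl\{\sum_S\beta_S^p\,w_S:\ \beta\geq0,\ \beta(\gamma)\geq1\text{ for all }\gamma\in\Gamma\Bigr\}.
$$
A weight $\beta$ satisfying these constraints is called admissible. It remains admissible when replaced by $\min(\beta,1)$.

The modulus is monotone, and it is additive over families that use disjoint sets of cubes. This additivity and homogeneity give \eqref{eq:recursion}. Moreover,
\begin{equation}
 \Mod\Gamma=\sup\{\Mod\Gamma':\Gamma'\subset\Gamma\text{ finite}\}.
 \label{eq:finite}
\end{equation}
To see this, exhaust the countable family $\Gamma$ by finite families, choose optimal weights with values in $[0,1]$, and pass to a pointwise convergent subsequence. The limit is admissible because each chain is finite, and Fatou's lemma bounds its cost.

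A \emph{stopping chain} of $f$ at level $\lambda$ is a chain $\{S:R\preceq S\prec Q\}$ with $Q\in\mathcal S_\lambda$ and $R\in\A_\lambda(Q)$. For every cube $S$ in it, $Q$ is the nearest strict ancestor of $S$ in $\mathcal S_\lambda$. Different $Q$ therefore use disjoint sets of cubes, and
\begin{equation}
 J_\lambda(f)=\Mod\{\text{stopping chains}\},
 \qquad
 N_\lambda(f)=\Mod\bigl\{\{Q\}:c_Q(f)>\lambda\bigr\}.
 \label{eq:J-mod}
\end{equation}

The next lemma removes the dependence on $r$ from both halves of the proof.

\begin{lemma}[Record cubes]\label{lem:records}
Let $a\in f^s_{p,\infty}$ be nonnegative, and put
$$
 \widetilde a_Q=\max_{S\in\D,\ S\supseteq Q}\bigl(\ell(Q)/\ell(S)\bigr)^sa_S,
 \qquad C_s=\frac2{1-2^{-s}}.
$$
There is $b\geq0$ with $\norm[f^s_{p,1}]{b}\leq4\norm[f^s_{p,\infty}]{a}$ such that every chain satisfies
\begin{equation}
 a(\gamma)\leq C_s\bigl(\widetilde a_{T(\gamma)}+b(\gamma)\bigr).
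 \label{eq:records}
\end{equation}
Moreover, $\sum_{\widetilde a_Q>\tau}w_Q\lesssim\tau^{-p}\norm[f^s_{p,\infty}]{a}^p$ for every $\tau>0$.
\end{lemma}

\begin{proof}
Let $G=\sup_Q\ell(Q)^{-s}a_Q\one_Q$, so that $\norm[p]{G}=\norm[f^s_{p,\infty}]{a}$. Put $m_Q=\ell(Q)^{-s}\widetilde a_Q$, and let $m$ vanish at the root. Then $m$ is nondecreasing down every branch, and $m_Q\leq G$ on $Q$. Call a cube $Q$ with parent $Q'$ a \emph{record} if $m_{Q'}\leq2^n<m_Q$ for some $n\in\Z$. Set $b_Q=\widetilde a_Q$ on records and $b_Q=0$ elsewhere.

Among the cubes containing a point $x$, at most one record has $m_Q$ in a given interval $(2^n,2^{n+1}]$. Hence
$$
 \sum_{Q\ni x}\ell(Q)^{-s}b_Q\leq\sum_{n:\,2^n<G(x)}2^{n+1}\leq4G(x),
$$
which is the bound on $b$.

Cut $\gamma$ into subchains, starting a new one at each record. If $T$ is the first cube of a subchain and $S$ belongs to that subchain, then $m_S\leq2m_T$. Thus $a_S\leq2(\ell(S)/\ell(T))^s\widetilde a_T$, and the subchain contributes at most $C_s\widetilde a_T$. Since $T$ is either $T(\gamma)$ or a record, \eqref{eq:records} follows.

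Finally, if $Q\in\D_j$ and $\widetilde a_Q>\tau$, then $G>2^{js}\tau$ on $Q$. Therefore
$$
 \sum_{\widetilde a_Q>\tau}w_Q\leq\sum_{j\geq0}2^{jsp}\,|\{G>2^{js}\tau\}|\lesssim\tau^{-p}\norm[p]{G}^p.\qedhere
$$
\end{proof}

\section{The modulus lower bound}
\label{sec:lower}

For a function $h$, let $\Gamma(h,\lambda)$ be the family of chains $\gamma$ with $\sum_{S\in\gamma}c_S(h)>\lambda$.

\begin{proposition}[Modulus estimate]\label{prop:modulus}
For every space $X$ in Theorem~\ref{thm:main}, every $h\in X$ and every $\lambda>0$,
$$
 \Mod\Gamma(h,\lambda)\lesssim\lambda^{-p}\norm[X]{h}^p.
$$
\end{proposition}

Since $F^s_{p,r}\hookrightarrow F^s_{p,\infty}$ and $W^{k,1}\hookrightarrow BV^k$, only the spaces $F^s_{p,\infty}$ and $BV^k$ need to be considered.

\subsection{Triebel--Lizorkin spaces}

\begin{proof}[Proof of Proposition~\ref{prop:modulus} for $X=F^s_{p,\infty}$]
Apply Lemma~\ref{lem:records} to $a=c(h)$, and put $\tau=\lambda/(2C_s)$. By \eqref{eq:records}, a chain in $\Gamma(h,\lambda)$ has $\widetilde a_{T(\gamma)}>\tau$ or $b(\gamma)>\tau$. Hence $\beta=\tau^{-1}b+\one_{\{\widetilde a>\tau\}}$ is admissible. By \eqref{eq:sequence}, the lemma and (F1),
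$$
 \sum_S\beta_S^p\,w_S\lesssim\tau^{-p}\norm[f^s_{p,1}]{b}^p+\sum_{\widetilde a_S>\tau}w_S\lesssim\lambda^{-p}\norm[F^s_{p,\infty}]{h}^p.\qedhere
$$
\end{proof}

\subsection{Higher-order functions of bounded variation}

We first prove an estimate for $BV$, by the method of \cite{CDDD03}. The coarea formula and the relative isoperimetric inequality used below can be found in \cite[Chapter~3]{AFP00}.

\begin{lemma}[Packing estimate]\label{lem:packing}
Let $(m_S)_{S\in\D}$ be nonnegative and finitely supported. Suppose that, whenever $m_R>0$ and $A\geq1$,
\begin{equation}
 \sum_{\substack{\ell(S)\leq\ell(R)\\ |x_S-x_R|\leq A\ell(R)}}m_S\leq M A^{d+1}\ell(R)^{d-1}.
 \label{eq:packing}
\end{equation}
If $\psi$ is a Schwartz function with integral zero and $\psi_j=2^{jd}\psi(2^j\cdot)$, then
$$
 \sum_Sm_S\sup_S|\psi_{j(S)}*v|\leq C_\psi M\norm[BV]{v}.
$$
\end{lemma}

\begin{proof}
We may take $M=1$ and $v$ real. Regard $v$ as a function on $\R^d$. Let $B_{S,A}$ be the Euclidean ball with center $x_S$ and radius $A\ell(S)$, and put
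$$
 \osc(v,B)=|B|^{-2}\int_B\int_B|v(x)-v(y)|\dd x\dd y.
$$
Subtract from $v$ its mean over $B_{S,1}$, and use the decay of $\psi$ on dyadic annuli. This gives
$$
 \sup_S|\psi_{j(S)}*v|\leq C_\psi\sum_{n\geq0}2^{-3n}\osc(v,B_{S,2^n}).
$$
It is therefore enough to show that, for $A\geq1$,
\begin{equation}
 \sum_Sm_S\osc(v,B_{S,A})\lesssim A^2\norm[BV]{v}.
 \label{eq:osc-sum}
\end{equation}

Consider first the cubes with $A\ell(S)\geq1/4$. For such a generation $j$,
$$
 \sum_{S\in\D_j}\frac{\ell(S)^d}{|B_{S,A}|}\int_{B_{S,A}}|v|\lesssim\norm[L^1(\Omega)]{v}.
$$
On $\R^d$ this holds because the balls overlap $O(A^d)$ times. On $\T^d$ each average is $O(\norm[1]{v})$. Since \eqref{eq:packing} gives $m_S\leq\ell(S)^{d-1}$, these cubes contribute at most $C\sum_{2^j\leq4A}2^j\norm[1]{v}\lesssim A\norm[1]{v}$.

The remaining balls embed in $\Omega$. We have $\osc(v,B)=\int_\R\osc(\one_{\{v>t\}},B)\dd t$. By the coarea formula, it suffices to bound their contribution for $v=\one_E$ by $CA^2\Per(E;\Omega)$. For $i\geq1$, let $\mathcal F_i$ consist of the remaining cubes $S$ such that
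$$
 m_S>0,\qquad 2^{-i-1}<\osc(\one_E,B_{S,A})\leq2^{-i}.
$$
If $R\in\mathcal F_i$, both $E$ and its complement have density at least $2^{-i-2}$ in $B_{R,A}$. The relative isoperimetric inequality, which in this form also holds for $d=1$, gives
$$
 (A\ell(R))^{d-1}\lesssim2^{i(1-1/d)}\Per(E;B_{R,A}).
$$
By the Vitali selection in $\Omega$, there is $\mathcal G_i\subset\mathcal F_i$ with disjoint balls such that each $S\in\mathcal F_i$ satisfies $\ell(S)\leq\ell(R)$ and $|x_S-x_R|\leq2A\ell(R)$ for some $R\in\mathcal G_i$. By \eqref{eq:packing},
$$
 \sum_{S\in\mathcal F_i}m_S\osc(\one_E,B_{S,A})
 \lesssim2^{-i}A^{d+1}\sum_{R\in\mathcal G_i}\ell(R)^{d-1}
 \lesssim2^{-i/d}A^2\Per(E;\Omega).
$$
Summing over $i$ proves \eqref{eq:osc-sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus} for $X=BV^k$]
Here $p=1$ and $w_S=\ell(S)^{d-k}$. By \eqref{eq:finite}, it suffices to treat a finite family $\Gamma\subset\Gamma(h,\lambda)$. Linear programming duality provides numbers $\pi_\gamma\geq0$, $\gamma\in\Gamma$, such that
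\begin{equation}
 |\pi|:=\sum_\gamma\pi_\gamma=\Mod\Gamma,
 \qquad
 \sum_{\gamma\ni S}\pi_\gamma\leq w_S\quad(S\in\D).
 \label{eq:flow}
\end{equation}

We begin by discarding at most half of the mass. For $R\in\D$, put
$$
 \nu(R)=\sum_{\gamma:\,\ell(T(\gamma))\leq\ell(R)}\pi_\gamma
 \Bigl(\frac{\ell(T(\gamma))}{\ell(R)}\Bigr)^{k-1}
 \Bigl(1+\frac{|x_{T(\gamma)}-x_R|}{\ell(R)}\Bigr)^{-d-1}.
$$
Because $k\geq2$, summing first over each generation and then over the generations gives $\sum_R\nu(R)\leq C_*|\pi|$, with $C_*=C_*(d)$. Call $R$ \emph{congested} if $\nu(R)>2C_*w_R$. The sum of $w_R$ over the congested cubes is at most $|\pi|/2$. Let $\Gamma'$ consist of the chains of $\Gamma$ that contain no congested cube. By \eqref{eq:flow}, $\sum_{\gamma\in\Gamma'}\pi_\gamma\geq|\pi|/2$. Set
$$
 \mu_S=\sum_{\gamma\in\Gamma',\ \gamma\ni S}\pi_\gamma,
 \qquad m_S=\ell(S)^{k-1}\mu_S.
$$

Next we verify \eqref{eq:packing} with $M=M(d)$. If $m_R>0$, then $R$ is not congested. Consider a chain $\gamma\in\Gamma'$ that contains a cube $S$ occurring in the sum \eqref{eq:packing}.
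\begin{itemize}
\item If $\ell(T(\gamma))\leq\ell(R)$, then $|x_{T(\gamma)}-x_R|\leq(A+\sqrt d)\ell(R)$, and $\gamma$ contributes at most $2\pi_\gamma\ell(T(\gamma))^{k-1}$. Together these chains contribute at most $CA^{d+1}\ell(R)^{k-1}\nu(R)\lesssim A^{d+1}\ell(R)^{d-1}$.
\item Otherwise $\gamma$ contains the cube of side $\ell(R)$ that contains $S$, and $\gamma$ contributes at most $2\pi_\gamma\ell(R)^{k-1}$. There are $O(A^d)$ such cubes, and by \eqref{eq:flow} each carries mass at most $w_R$. The total is $O(A^d\ell(R)^{d-1})$.
\end{itemize}

The function $\widehat\varphi(\xi)-\widehat\varphi(2\xi)$ is supported in an annulus. Hence there are Schwartz functions $\psi^\alpha$ with integral zero such that
$$
 \Delta_jh=2^{-j(k-1)}\sum_{|\alpha|=k-1}\psi^\alpha_j*\partial^\alpha h\qquad(j\geq1).
$$
On unit cubes, $\mu_S\leq1$ and $\sum_{S\in\D_0}c_S(h)\lesssim\norm[1]{h}$. Every chain in $\Gamma'$ belongs to $\Gamma(h,\lambda)$, so Lemma~\ref{lem:packing} gives
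$$
 \frac{\lambda|\pi|}2\leq\sum_S\mu_Sc_S(h)
 \leq C\norm[1]{h}+\sum_{|\alpha|=k-1}\sum_Sm_S\sup_S|\psi^\alpha_{j(S)}*\partial^\alpha h|
 \lesssim\norm[BV^k]{h}.\qedhere
$$
\end{proof}

\subsection{Passing from the approximant to the function}

\begin{corollary}[Necessary condition]\label{cor:lower}
Let $X$ be as in Theorem~\ref{thm:main}, let $h\in X$, and suppose that $\norm[\infty]{f-h}\leq\lambda/(4\norm[1]{\varphi})$. Then
$$
 c^\lambda(f)\leq2c(h),
 \qquad
 \lambda\bigl(N_\lambda(f)+J_\lambda(f)\bigr)^{1/p}\lesssim\norm[X]{h}.
$$
\end{corollary}

\begin{proof}
For all $i,j\geq-1$ we have $|(P_j-P_i)(f-h)|\leq\lambda/2$. If $c_Q(f)>\lambda$, it follows that
$$
 c_Q(h)\geq c_Q(f)-\lambda/2\geq c_Q(f)/2>\lambda/2.
$$
This proves the first assertion and shows that $\{Q\}\in\Gamma(h,\lambda/2)$. If $\gamma$ is the stopping chain determined by $Q$ and $R\in\A_\lambda(Q)$, then \eqref{eq:stopping} gives
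$$
 \lambda/2<\sup_R|P_{j(R)}h-P_{j(Q)}h|\leq\sum_{S\in\gamma}c_S(h).
$$
Thus both families in \eqref{eq:J-mod} lie in $\Gamma(h,\lambda/2)$, and Proposition~\ref{prop:modulus} applies.
\end{proof}

\section{Tracking the partial sums}
\label{sec:tracking}

We now construct the approximant. The hypothesis of the next proposition concerns one point $x$ at a time, and it involves no derivatives of $f$.

\begin{proposition}[Tracking]\label{prop:tracking}
Let $f$ be a tempered distribution, let $\lambda>0$, and let $\rho\in f^s_{p,r}$ be nonnegative. Suppose that
\begin{equation}
 |P_jf(x)-P_if(x)|\leq\lambda+\sum_{n=i+1}^j\rho_{Q_n(x)}
 \qquad(x\in\Omega,\ -1\leq i<j).
 \label{eq:T}
\end{equation}
Then there is $h\in F^s_{p,r}$ such that
$$
 \norm[\infty]{f-h}\lesssim\lambda,
 \qquad
 \norm[F^s_{p,r}]{h}\lesssim\norm[f^s_{p,r}]{\rho}.
$$
\end{proposition}

\begin{proof}
Condition \eqref{eq:T} passes to real and imaginary parts, so we assume that $f$ is real. For each $j$, let $(\phi_Q)_{Q\in\D_j}$ be a smooth nonnegative partition of unity with $\phi_Q$ supported in $2Q$ and $|\partial^\alpha\phi_Q|\leq C_\alpha2^{j|\alpha|}$. Let $\rho^*$ be as in (F2). There is $C_0\geq1$ such that
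\begin{equation}
 \rho_{Q'}\leq\rho^*_{Q'}\leq C_0\rho^*_Q
 \qquad\text{if }Q,Q'\in\D_j\text{ and }2Q\cap2Q'\neq\emptyset.
 \label{eq:neighbors}
\end{equation}
By \eqref{eq:T}, $|\Delta_jf|\leq\lambda+\rho_R$ on each $R\in\D_j$. Differentiating the identity $\Delta_jf=\varphi_{j+1}*\Delta_jf$ gives
\begin{equation}
 |\partial^\alpha\Delta_jf|\leq C_\alpha2^{j|\alpha|}(\lambda+\rho^*_Q)\qquad\text{on }2Q,\quad Q\in\D_j.
 \label{eq:bernstein}
\end{equation}
Call $Q$ \emph{heavy} if $\rho^*_Q>\lambda$, and \emph{light} otherwise. Put
$$
 \sigma_Q=\min(\rho^*_Q,\lambda),
 \qquad
 \sigma_j=\sum_{Q\in\D_j}\sigma_Q\phi_Q,
 \qquad
 g_j=\sum_{Q\in\D_j\text{ light}}\phi_Q\,\Delta_jf.
$$
By \eqref{eq:bernstein}, there is $C_1$ such that
\begin{equation}
 |g_j|+2^{-j}|\nabla g_j|\leq C_1\lambda.
 \label{eq:g-bound}
\end{equation}

\emph{Step 1: the drift of the light part.} We claim that, with $A=C_0(1+C_1)$,
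\begin{equation}
 \Bigl|\sum_{n=i+1}^jg_n(x)\Bigr|\leq\lambda+A\sum_{n=i+1}^j\sigma_n(x)
 \qquad(x\in\Omega,\ -1\leq i<j).
 \label{eq:drift}
\end{equation}
Fix $x$. Call $n$ \emph{calm} if every $Q\in\D_n$ with $\phi_Q(x)>0$ is light. For calm $n$ we have $g_n(x)=\Delta_nf(x)$, and \eqref{eq:neighbors} gives $\rho_{Q_n(x)}\leq C_0\sigma_n(x)$. If $n$ is not calm, \eqref{eq:neighbors} shows that $\sigma_Q\geq\lambda/C_0$ for every $Q\in\D_n$ with $\phi_Q(x)>0$. In that case $\lambda\leq C_0\sigma_n(x)$.

Suppose that exactly $m$ indices in $(i,j]$ are not calm. The calm indices then form at most $m+1$ intervals. Apply \eqref{eq:T} on each of these intervals and \eqref{eq:g-bound} at the other indices. The left-hand side of \eqref{eq:drift} is at most
$$
 (m+1)\lambda+C_0\sum_{n\text{ calm}}\sigma_n(x)+mC_1\lambda.
$$
Since $m\lambda\leq C_0\sum_{n\text{ not calm}}\sigma_n(x)$, this proves \eqref{eq:drift}.

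\emph{Step 2: the recursion.} Set $e_{-1}=0$. Once $e_{j-1}$ is known, define for $Q\in\D_j$
$$
 \varepsilon_Q=\sgn e_{j-1}(x_Q),
 \qquad
 u_Q=\phi_Q\bigl(\one_{\{Q\text{ heavy}\}}\Delta_jf+A\varepsilon_Q\sigma_Q\bigr),
$$
and let
$$
 e_j=P_jf-\sum_{n=0}^j\sum_{Q\in\D_n}u_Q.
$$
Whatever the signs are, \eqref{eq:bernstein} gives $|\partial^\alpha u_Q|\leq C_\alpha\rho^*_Q\ell(Q)^{-|\alpha|}$. By (F3) and (F2), the series $h=\sum_Qu_Q$ converges in $L^p$ and satisfies $\norm[F^s_{p,r}]{h}\lesssim\norm[f^s_{p,r}]{\rho}$. Since $e_j\to f-h$ as distributions, it remains to bound $e_j$ uniformly by $C\lambda$.

\emph{Step 3: the error stays bounded.} By construction,
\begin{equation}
 e_j-e_{j-1}=g_j-A\sum_{Q\in\D_j}\varepsilon_Q\sigma_Q\phi_Q.
 \label{eq:increment}
\end{equation}
Hence $|e_j-e_{j-1}|\leq(C_1+A)\lambda$ and $|\nabla(e_j-e_{j-1})|\lesssim2^j\lambda$. Summing the gradient bounds gives $|\nabla e_{j-1}|\lesssim2^j\lambda$. There is therefore a constant $B>0$ such that
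\begin{equation}
 |e_{j-1}(x)-e_{j-1}(x_Q)|\leq B\lambda\qquad(Q\in\D_j,\ x\in2Q).
 \label{eq:lipschitz}
\end{equation}

Suppose that $e_j(x)>B\lambda$. Let $i$ be the least index such that $e_n(x)>B\lambda$ for all $n\in[i,j]$. Then $i\geq0$ and $e_{i-1}(x)\leq B\lambda$, so $e_i(x)\leq(B+C_1+A)\lambda$. For $i<n\leq j$, \eqref{eq:lipschitz} shows that $\varepsilon_Q=1$ for every $Q\in\D_n$ with $\phi_Q(x)>0$. By \eqref{eq:increment} and \eqref{eq:drift},
$$
 e_j(x)-e_i(x)=\sum_{n=i+1}^jg_n(x)-A\sum_{n=i+1}^j\sigma_n(x)\leq\lambda.
$$
The case $e_j(x)<-B\lambda$ is symmetric. Thus $|e_j|\leq(B+C_1+A+1)\lambda$ for all $j$.
\end{proof}

\section{Completion of the proofs}
\label{sec:completion}

\subsection{The \texorpdfstring{$K$}{K}-functional}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The second inequality in \eqref{eq:E-formula} follows from Corollary~\ref{cor:lower} and (F1). For the first, assume that $\Phi_\lambda(f)<\infty$. By \eqref{eq:J-mod}, there is a weight $0\leq\beta\leq1$, admissible for the stopping chains, with $\sum_S\beta_S^pw_S\leq2J_\lambda(f)$. If $J_\lambda(f)=0$ there are no stopping chains, and we take $\beta=0$.

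Apply Lemma~\ref{lem:records} to $\beta$. Since $\widetilde\beta\leq1$, we obtain $b\geq0$ such that
\begin{equation}
 \beta(\gamma)\leq C_s\bigl(1+b(\gamma)\bigr)\ \text{ for every chain }\gamma,
 \qquad
 \norm[f^s_{p,r}]{b}\leq4\norm[f^s_{p,p}]{\beta}\lesssim J_\lambda(f)^{1/p}.
 \label{eq:b}
\end{equation}

Fix $x$, and let $-1=t_0<t_1<\cdots$ be the generations of the members of $\mathcal S_\lambda$ along the branch through $x$. This list may be finite. By the maximality of the stopping cubes,
$$
 |P_nf(x)-P_{t_a}f(x)|\leq\lambda\qquad(t_a\leq n<t_{a+1}),
$$
where $t_{a+1}=\infty$ if $t_a$ is the last entry. If $R$ is the stopping cube of generation $t_{a+1}$ containing $x$, then
$$
 |P_{t_{a+1}}f(x)-P_{t_a}f(x)|\leq\lambda+c_R(f)\leq2\lambda+c^\lambda_R(f).
$$

Let $-1\leq i<j$ and $\gamma=\{Q_n(x):i<n\leq j\}$. Suppose that $(i,j]$ contains exactly $m$ of the numbers $t_a$. The last two estimates give
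$$
 |P_jf(x)-P_if(x)|\leq2(m+1)\lambda+\sum_{S\in\gamma}c^\lambda_S(f).
$$
The chain $\gamma$ contains at least $m-1$ disjoint stopping chains, so $m\leq1+\beta(\gamma)$. By \eqref{eq:b}, condition \eqref{eq:T} therefore holds with $(4+2C_s)\lambda$ in place of $\lambda$ and with
$$
 \rho=c^\lambda(f)+2C_s\lambda b,
 \qquad
 \norm[f^s_{p,r}]{\rho}\lesssim\Phi_\lambda(f).
$$
Proposition~\ref{prop:tracking} gives the first inequality in \eqref{eq:E-formula}. The formula for the $K$-functional follows by taking the infimum over $\lambda$.
\end{proof}

\subsection{The interpolation norms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $y_n=2^n(N_{2^n}(f)+J_{2^n}(f))^{\theta/p}$. By Corollary~\ref{cor:lower}, there is a fixed integer $n_0$ such that
$$
 y_n\lesssim2^{n(1-\theta)}E_X(2^{n-n_0},f)^\theta.
$$
With \eqref{eq:EK}, this gives $\norm[\ell^q]{y}\lesssim\norm[(L^\infty,X)_{\theta,q}]{f}$.

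For the converse, note that $F^s_{p,1}\hookrightarrow X$ in every case. In case (ii) this is the elementary embedding $B^k_{1,1}\hookrightarrow W^{k,1}$. We have
$$
 c^{2^n}_Q(f)\leq\sum_{m\geq n}2^{m+1}\one_{\{c_Q(f)>2^m\}}.
$$
Theorem~\ref{thm:K} with $r=1$ and \eqref{eq:sequence} thus give, for a fixed integer $n_1$,
$$
 E_X(2^{n+n_1},f)\lesssim\sum_{m\geq n}2^mN_{2^m}(f)^{1/p}+2^nJ_{2^n}(f)^{1/p}.
$$
Raise this to the power $\theta<1$ and use subadditivity:
$$
 2^{n(1-\theta)}E_X(2^{n+n_1},f)^\theta\lesssim\sum_{m\geq n}2^{-(m-n)(1-\theta)}y_m.
$$
Young's convolution inequality and \eqref{eq:EK} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The right-hand side of \eqref{eq:main} depends on $X$ only through $s$ and $p$, which gives the coincidences. If $q=p/\theta$, then $w_Q=\ell(Q)^{d-\theta sq}$. By \eqref{eq:sequence} and (F1),
$$
 \sum_n2^{nq}N_{2^n}(f)\simeq\sum_Qc_Q(f)^q\,w_Q\simeq\norm[B^{\theta s}_{q,q}]{f}^q,
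$$
and \eqref{eq:diagonal} follows.
\end{proof}

\section{Critical examples and the first-order endpoint}
\label{sec:examples}

\subsection{What the jump term detects}

Take $\Omega=\R^d$. Choose a real Schwartz function $\eta$ with $\eta(0)=1$ whose Fourier transform is supported in $\{3/4\leq|\xi|\leq1\}$. For integers $L\geq1$, put
$$
 f_L(x)=\frac1L\sum_{j=1}^L\eta(2^jx),
 \qquad
 g_L(x)=\frac1L\sum_{j=1}^L(-1)^j\eta(2^jx).
$$
The $j$th summand is exactly the $j$th Littlewood--Paley block, so $|\Delta_jf_L|=|\Delta_jg_L|$ for all $j$.

\begin{proposition}[Dependence on signs and on $p$]\label{prop:example}
Let $X=F^s_{p,r}(\R^d)$ with $sp=d$. Then
\begin{equation}
 \norm[(L^\infty,X)_{\theta,q}]{f_L}\simeq L^{-\theta+\theta/p},
 \qquad
 \norm[(L^\infty,X)_{\theta,q}]{g_L}\lesssim L^{-1+\theta/p}.
 \label{eq:example}
\end{equation}
Hence no quantity depending only on the functions $|\Delta_jf|$ is equivalent to the norm. Moreover, if $1\leq p_0<p_1<\infty$ and $\theta_0/p_0=\theta_1/p_1$, with $0<\theta_0,\theta_1<1$, then
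$$
 (L^\infty,F^{d/p_0}_{p_0,r})_{\theta_0,q}\subsetneq(L^\infty,F^{d/p_1}_{p_1,r})_{\theta_1,q}.
$$
\end{proposition}

\begin{proof}
The sum $\sum_{j\geq1}|\eta(2^jx)-\one_{\{2^j|x|\leq1\}}|$ is bounded uniformly in $x$. Therefore $\norm[\infty]{f_L}\lesssim1$ and $\norm[\infty]{g_L}\lesssim1/L$. Also
$$
 \sum_{j=1}^L2^{js}|\eta(2^jx)|\lesssim\min(2^{Ls},|x|^{-s})(1+|x|)^{-1}.
$$
Since $sp=d$, both functions have $X$ norm $O(L^{-1+1/p})$. The upper bounds in \eqref{eq:example} follow from $\norm[(L^\infty,X)_{\theta,q}]{f}\lesssim\norm[\infty]{f}^{1-\theta}\norm[X]{f}^\theta$.

Because $P_Lf_L(0)=1$, there is a stopping chain for $f_L$ at level $1/2$ with at most $L+1$ cubes. All the weights $w_Q$ equal one, so H\"older's inequality gives $J_{1/2}(f_L)\geq(L+1)^{1-p}$. The lower bound now follows from \eqref{eq:main}.

For the last assertion, the two spaces have the same weights $w_Q$, the same function $N_\lambda$ and the same stopping chains. Admissible weights can be taken at most one, so $J_\lambda$ is nonincreasing in $p$. The inclusion follows from \eqref{eq:main}. The two norms of $f_L$ are comparable to $L^{-(p_i-1)\theta_0/p_0}$ for $i=0,1$. They are not equivalent, so the inclusion is strict by the open mapping theorem.
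\end{proof}

For instance, if $d\geq3$ and $0<\theta<2/d$, then $(L^\infty,H^{d/2})_{\theta,q}$ is strictly smaller than $(L^\infty,W^{1,d})_{\theta d/2,q}$, although the two have the same scaling.

\subsection{The spaces \texorpdfstring{$W^{1,1}$ and $BV$}{W11 and BV}}
\label{sec:first-order}

The proof of Proposition~\ref{prop:modulus} uses $k\geq2$. For $k=1$, the truncation method of Maz'ya \cite{Mazya2011} applies directly. We include the resulting formula for completeness and claim no novelty for it.

Let $X$ be $W^{1,1}$ or $BV$, normed by $\norm[1]{u}+|Du|(\Omega)$, and let $f$ be real and measurable. Let $\mathcal C_X(U,V)$ be the infimum of $\norm[X]{u}$ over all $0\leq u\leq1$ with $u=0$ almost everywhere on $U$ and $u=1$ almost everywhere on $V$. Put
$$
 D_\lambda(f)=\sum_\pm\sum_{n\geq1}\mathcal C_X\bigl(\{\pm f\leq n\lambda\},\{\pm f>(n+1)\lambda\}\bigr).
$$
Then
$$
 E_X(2\lambda,f)\leq\lambda D_\lambda(f)\leq2E_X(\lambda/4,f).
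$$
For the first inequality, take nearly optimal functions $u_n^\pm$ and set $h=\lambda\sum_n(u_n^+-u_n^-)$, so that $|f-h|\leq2\lambda$. For the second, let $h$ be real with $\norm[\infty]{f-h}\leq\lambda/4$. The functions
$$
 u_n^\pm=\min\bigl\{1,\,2\lambda^{-1}\bigl(\pm h-(n+\tfrac14)\lambda\bigr)_+\bigr\}
$$
are competitors, and by the coarea formula their norms sum to at most $2\lambda^{-1}\norm[X]{h}$. By \eqref{eq:EK}, formula \eqref{eq:main} holds for these two spaces with $p=1$ and with $D_\lambda$ in place of $N_\lambda+J_\lambda$.

\end{document}
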